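\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bell}{\boldsymbol{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Prop}[Le]{Proposition}
\numberwithin{equation}{section}

\title{The sharp John--Nirenberg constant\\ for multi-parameter $\BMO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the best constant in the John--Nirenberg inequality for the product $\BMO$ space with any number $d$ of parameters, in the dyadic and in the Brownian setting. The integrals of $\exp(\gamma|\varphi|^{1/d})$ are bounded on the unit ball if $\gamma<(d!)^{1/d}\eps_0$ and unbounded if $\gamma>(d!)^{1/d}\eps_0$, where $\eps_0$ is the one-parameter constant. Tensor products of one-parameter optimizers are not extremal, and our optimizers are built on digital nets. The upper estimate rests on one-parameter weights that are optimal and depend monotonically on the data, which allows an induction on the number of parameters.
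\end{abstract}

\tableofcontents

\section{History of the problem and description of the results}

\subsection{History and formulation of the problem}

This paper deals with extremal problems on the unit ball of multi-parameter $\BMO$. Throughout, $|A|$ stands for the measure of a set $A$ and $\av{\varphi}{A}$ for the mean of $\varphi$ on it.

With one parameter, such problems are well understood. Let $\BMO$ on an interval be given its quadratic norm. Slavin and Vasyunin~\cite{SV} proved that the integrals of $e^{\gamma(\varphi-\av{\varphi}{})}$ are bounded on the unit ball exactly when $0\le\gamma<\eps_0$, where $\eps_0=1$ for the usual space and $\eps_0=\sqrt2\log2$ for the dyadic one. Ivanisvili, Osipov, Stolyarov, Vasyunin, and Zatitskiy~\cite{IOSVZ} gave an algorithm that produces the Bellman function for a large class of integral functionals. It was developed further in~\cite{ISVZ}.

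In several variables there are two theories. For $\BMO$ defined by cubes, Xie~\cite{Xie} recently obtained a John--Nirenberg inequality with constants independent of the dimension; the optimal constants are not identified there. The other theory, which is our subject, allows independent dilations of the variables. After Carleson's counterexample~\cite{Car}, the correct space was described by Chang and R.~Fefferman~\cite{ChF,F}, and by Bernard~\cite{Ber} for martingales; see also~\cite{BP}. Its norm involves arbitrary sets rather than rectangles. The rectangles do not form a tree, so the Bellman induction of~\cite{SV,IOSVZ} does not apply directly. It is classical that functions in the $d$-parameter space have $\exp(c|\varphi|^{1/d})$ integrable for some $c>0$. To our knowledge, the best $c$ has not been known for any $d\ge2$.

We work with two versions of the space. In both, $\varphi$ is a real square integrable function with zero mean in each of its $d$ variables.

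\paragraph{The dyadic space.}
Let $R$ run over the dyadic rectangles in $[0,1)^d$, let $h_R$ be the tensor Haar functions normalized in $L^2$, and write $\varphi=\sum\varphi_Rh_R$. Put
\begin{equation}\label{normd}
\|\varphi\|^2=\sup_{\Omega}\frac1{|\Omega|}\sum_{R\subset\Omega}\varphi_R^2,\qquad \eps_0=\sqrt2\log2,
\end{equation}
where $\Omega$ is any set of positive measure.

\paragraph{The Brownian space.}
Take the product of $d$ Wiener spaces, with Brownian motions $\beta^1,\dots,\beta^d$ and the product filtration $\F_t$, $t\in\mathbb R_+^d$. By It\^o's representation in each variable, $\varphi=\int a(t)\,d\beta^1_{t_1}\cdots d\beta^d_{t_d}$. For an event $\Omega$, let $\Omega_t=\{\Pb(\Omega\mid\F_t)=1\}$, where the continuous version of the martingale is used. Put
\begin{equation}\label{normb}
\|\varphi\|^2=\sup_{\Omega}\frac1{\Pb(\Omega)}\,\E\int_{\mathbb R_+^d}\one_{\Omega_t}\,a(t)^2\,dt,\qquad \eps_0=1 .
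\end{equation}

\medskip
For $d=1$ these are the usual quadratic norms of dyadic $\BMO$ and of $\BMO$ martingales. In both settings we study the function
$$
\Bell_d(s)=\sup\big\{\av{|\varphi|}{A}\;\big|\;\|\varphi\|\le1,\ |A|=s\big\},\qquad 0<s<1 .
$$

\subsection{Description of the results}

All three statements below hold for both spaces and for every $d\ge1$.

\begin{Th}\label{T1}
As $s\to0$,
$$
\Bell_d(s)=\frac{1+o(1)}{d!}\Big(\frac{\log(1/s)}{\eps_0}\Big)^d .
$$
\end{Th}

This settles the finiteness question for all increasing integral functionals, except those of borderline growth. Set
$$
\gamma_d=(d!)^{1/d}\eps_0 .
$$

\begin{Cor}\label{C1}
Let the suprema be taken over all $\varphi$ with $\|\varphi\|\le1$.
\begin{enumerate}
\item[\textup{(a)}] $\sup|\{|\varphi|>\lambda\}|=\exp\big(-(\gamma_d+o(1))\lambda^{1/d}\big)$ as $\lambda\to\infty$.
\item[\textup{(b)}] Let $f$ be a positive increasing function on $[0,\infty)$, and let $\gamma=\limsup_{\lambda\to\infty}\lambda^{-1/d}\log f(\lambda)$. Then $\sup\int f(|\varphi|)$ is finite if $\gamma<\gamma_d$ and infinite if $\gamma>\gamma_d$.
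\item[\textup{(c)}] $\sup\|\varphi\|_{L^p}=(1+o(1))\big(dp/(e\gamma_d)\big)^d$ as $p\to\infty$.
\end{enumerate}
\end{Cor}

For instance, on the dyadic square the integrals of $c^{\sqrt{|\varphi|}}$ are bounded for $1<c<4$ and unbounded for $c>4$. Tensor products of one-parameter optimizers would suggest the constant $d\eps_0$ in place of $\gamma_d$. They fall short of $\Bell_d(s)$ by the factor $d^d/d!$.

The upper estimate is proved in a dual form. It gives the sharp leading constant in the embedding of $L\log^dL$ into the predual of $\BMO$, the product space $H^1$.

\begin{Th}\label{T2}
For every $\delta>0$ there is $B=B(d,\delta)$ such that for all $\varphi$ and all bounded $g$
$$
\Big|\int\varphi g\Big|\le\frac{1+\delta}{d!\,\eps_0^d}\,\|\varphi\|\int(1+|g|)\big(B+\log(1+|g|)\big)^d .
$$
\end{Th}

Some of our tools are standard. The weighted Cauchy--Schwarz inequality of Section~\ref{s21} comes from the usual martingale proof of Fefferman's duality inequality, see~\cite{Gar}. For $d=1$, our dyadic example is the staircase that yields the constant in~\cite{SV}. Digital nets are a classical object of discrepancy theory~\cite{Nied}, and the product $\BMO$ norms of their discrepancy functions were studied in~\cite{BLPV,BM}. The main new ingredient is the monotone stopping rule of Section~\ref{s3}. The proofs do not use the results of~\cite{SV} or~\cite{IOSVZ}.

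\section{General principles}\label{s2}

In this section we reduce the dyadic case of Theorem~\ref{T2} to a statement in one variable. We also explain how the other results follow. From now on $\kappa=1/\eps_0$, and $C$ denotes absolute constants. A \emph{step function of depth $D$} is a function constant on dyadic cubes of side $2^{-D}$.

\subsection{Weights and duality}\label{s21}

Let $w_R>0$ be numbers attached to rectangles, and let $w^*(x)=\sup_{R\ni x}w_R$. A rectangle with $w_R>\lambda$ lies in the set $\{w^*>\lambda\}$. Applying~\eqref{normd} to this set and integrating in $\lambda$, we get $\sum w_R\varphi_R^2\le\|\varphi\|^2\int w^*$. Hence
\begin{equation}\label{dual}
\Big|\int\varphi g\Big|\le\|\varphi\|\Big(\int w^*\Big)^{1/2}\Big(\sum_R\frac{g_R^2}{w_R}\Big)^{1/2}.
\end{equation}
Only rectangles with $g_R\ne0$ need a weight. Our task is to choose weights that make both factors small. We do it one variable at a time, using the functions
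$$
\Phi_k(w)=\frac{(B+\log w)^k}{k!},\qquad w\ge1 .
$$

\begin{Prop}\label{P1}
Let $\delta>0$ and $d\ge1$. There is $B>0$ with the following property. For every $D\ge1$, one can assign to each step function $v\ge1$ of depth $D$ on $[0,1)$ numbers $W_J(v)\ge1$, indexed by the dyadic intervals $J\subset[0,1)$ with $|J|>2^{-D}$, in such a way that for $0\le k<d$:
\begin{enumerate}
\item[\textup{(i)}] if $v\le v'$, then $W_J(v)\le W_J(v')$;
\item[\textup{(ii)}] the function $W^*(x)=\max_{J\ni x}W_J(v)$ satisfies
$$\int W^*\Phi_k(W^*)\le(\kappa+\delta)\int v\,\Phi_{k+1}(v);$$
\item[\textup{(iii)}] for every step function $G$ of depth $D$,
$$\sum_JG_J^2\,\frac{\Phi_k(W_J(v))}{W_J(v)}\le(\kappa+\delta)\int G^2\,\frac{\Phi_{k+1}(v)}{v}.$$
\end{enumerate}
\end{Prop}

The proof occupies Sections~\ref{s3} and~\ref{s4}.

\subsection{Induction on the number of parameters}\label{s22}

\paragraph{Proof of Theorem~\ref{T2}, dyadic case.}
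By approximation, we may assume that $g$ is a step function of depth $D$. Let $I=(I_1,\dots,I_j)$ be a tuple of dyadic intervals longer than $2^{-D}$, and let $z=(x_{j+1},\dots,x_d)$. Denote by $g_I(z)$ the Haar coefficient of $g$ in the first $j$ variables. Define recursively
$$
w_\varnothing=1+|g|,\qquad w_{I_1,\dots,I_j}(z)=W_{I_j}\big(w_{I_1,\dots,I_{j-1}}(\,\cdot\,,z)\big).
$$
Let $w_j^*(x)$ be the maximum of $w_I(z)$ over the tuples with $x_1\in I_1,\dots,x_j\in I_j$. All these are step functions of depth $D$. Put
$$
\mathcal M_j=\int w_j^*\,\Phi_{d-j}(w^*_j)\,dx,\qquad
\mathcal E_j=\sum_{I_1,\dots,I_j}\int g_I^2\,\frac{\Phi_{d-j}(w_I)}{w_I}\,dz .
$$
By~(i), the function $w_j^*$ does not exceed the function $W^*$ built from $w_{j-1}^*$ in the variable $x_j$. So~(ii) gives $\mathcal M_j\le(\kappa+\delta)\mathcal M_{j-1}$. Property~(iii), applied for each $I_1,\dots,I_{j-1}$ and $z$, gives $\mathcal E_j\le(\kappa+\delta)\mathcal E_{j-1}$. Both $\mathcal M_0$ and $\mathcal E_0$ are at most $\int(1+|g|)\Phi_d(1+|g|)$. Since $\Phi_0=1$, inequality~\eqref{dual} reads $|\int\varphi g|\le\|\varphi\|(\mathcal M_d\mathcal E_d)^{1/2}$. As $\delta$ is arbitrary, the theorem follows.\qed

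\subsection{Consequences}

Take $g=s^{-1}\one_A\sign\varphi$ in Theorem~\ref{T2}, where $|A|=s$. The integral on the right is at most $(1+s)(B+\log(1+1/s))^d+B^d$. This proves the upper estimate in Theorem~\ref{T1}. The lower estimate is proved in Section~\ref{s6}.

\paragraph{Proof of Corollary~\ref{C1}.}
Let $\varphi^*$ be the decreasing rearrangement of $|\varphi|$, and let $L=\log(1/s)$. The inequality $\varphi^*(s)\le\Bell_d(s)$ gives the upper estimate in~(a).

Fix a small $\eta>0$. For small $s$, Theorem~\ref{T1} provides $\varphi$ in the unit ball with $\int_0^s\varphi^*\ge(1-\eta)s(L/\gamma_d)^d$. With $s'=s^{1+\eta}$ we have $\int_0^{s'}\varphi^*\le s'\Bell_d(s')=o(s)$. Therefore $\varphi^*(s')\ge(1-2\eta)(L/\gamma_d)^d$, which gives the lower estimate in~(a).

The upper estimates in~(b) and~(c) follow from~(a) by integration and Stirling's formula. The lower ones follow from~(a) and Chebyshev's inequality; in~(c) it is applied at the level $\lambda=(dp/\gamma_d)^d$.\qed

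\section{Monotone stopping rules}\label{s3}

We will assemble the weight $W$ from stopping times, one for each level $e^\ell$. If a martingale is stopped at the value $e^{\ell+r}$, then the price of this level is $e^{-r}$ in~(ii) and $e^{r}$ in~(iii). In Section~\ref{s31} we study a simple rule for which the half-sum of the two prices is at most $\kappa$ on average. This is not enough, because the induction multiplies the two prices separately. In Sections~\ref{s32} and~\ref{s33} we correct the rule so that each price is at most $\kappa+\delta$ on average, while keeping it monotone.

Here it is convenient to use all dyadic intervals of $[0,\infty)$. Let $\mu\ne0$ be a finite sum of positive point masses in $[0,1)$. For an interval $J$ with halves $J_\pm$, put
$$
v_J=\frac{\mu(J)}{|J|},\qquad u_J=\sqrt{v_J\max(v_{J_-},v_{J_+})}.
$$
Then $v_J\le u_J\le\sqrt2\,v_J$ and $v_{J_\pm}\le\sqrt2\,u_J$. For $n\in\mathbb Z$, let $\F_n$ be generated by the intervals of length $2^{-n}$, and let $v_n$, $u_n$ be the corresponding $\F_n$-measurable functions.

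In this section, $\Pb$ and $\E$ refer to the \emph{normalized measure $\mu$}. With respect to it, $v_n$ is a submartingale and $1/v_n$ is a supermartingale. At every atom, $v_n\to0$ as $n\to-\infty$ and $v_n\to\infty$ as $n\to\infty$. Thus the stopping times below are finite on the atoms and take finitely many values there.

\subsection{The basic rule}\label{s31}

For $\ell\in\mathbb R$, define
$$
\tau_\ell=\min\{n\mid u_n>e^\ell\},\qquad r_\ell=\log v_{\tau_\ell}-\ell .
$$
We have $|r_\ell|\le t_0$, where $t_0=\log\sqrt2$. Note that $\kappa=(\sinh t_0)/t_0$.

\begin{Le}\label{L1}
If $a<b$, then $\E\big[\int_a^b\cosh r_\ell\,d\ell\bigm|\F_{\tau_a}\big]\le\kappa(b-a)+C$.
\end{Le}

\begin{proof}
The function $\psi(z)=\kappa z-\sinh z$ is odd, concave on $[0,\infty)$, and vanishes at $0$ and $t_0$. Let $z_*\in(0,t_0)$ be its maximum point on $[0,\infty)$. We use the bounded Bellman function
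$$
U(z)=\psi(\min(z,z_*)),\qquad z\ge-t_0 .
$$
It satisfies $\psi\le U\le\psi(z_*)$. Put
$$
M_n=\max_{i\le n}u_i,\qquad z_n=\log\frac{M_{n-1}}{v_n}\ge-t_0,\qquad \bar z_n=\log\frac{M_n}{v_n}\ge0 .
$$
Since $\tau_\ell=n$ exactly when $M_{n-1}\le e^\ell<M_n$, we have
\begin{equation}\label{step}
\int_{\{\ell\mid\tau_\ell=n\}}(\cosh r_\ell-\kappa)\,d\ell=\psi(z_n)-\psi(\bar z_n).
\end{equation}
We claim that
\begin{equation}\label{claim}
\E[U(z_{n+1})\mid\F_n]\le
\begin{cases}
U(\bar z_n)&\text{always},\\
\psi(\bar z_n)&\text{if }M_n>M_{n-1}.
\end{cases}
\end{equation}

Write $z=\bar z_n$. We have $z_{n+1}=z-\log(v_{n+1}/v_n)$ and $v_{n+1}/v_n\le(u_n/v_n)^2\le e^{2z}$. Hence $z_{n+1}\ge-z$. Also $\E[z_{n+1}\mid\F_n]\le z$, by Jensen's inequality and the supermartingale property of $1/v_n$.

Suppose $z<z_*$. The tangent to $U$ at $z$ has positive slope, and it lies above $U$ on $[0,\infty)$ by concavity. It also lies above $U$ on $[-z,0]$, because for $0\le y\le z$
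$$
U(-y)=-\psi(y)\le-y\psi'(z)\le\psi(z)-(z+y)\psi'(z).
$$
So the left-hand side of~\eqref{claim} is at most $U(z)=\psi(z)$.

Suppose $z\ge z_*$. The first line of~\eqref{claim} is then trivial. If $M_n>M_{n-1}$, then $z=\log(u_n/v_n)\le t_0$. The heavier half of the current interval has conditional probability $q=e^{2(z-t_0)}$, and $z_{n+1}=-z$ on it. So the left-hand side of~\eqref{claim} is at most $-q\psi(z)+(1-q)\psi(z_*)$. This does not exceed $\psi(z)$, since by concavity
$$
\frac{1-q}{1+q}\,\psi(z_*)=\tanh(t_0-z)\,\psi(z_*)\le\frac{t_0-z}{t_0-z_*}\,\psi(z_*)\le\psi(z).
$$
The claim is proved.

It follows that~\eqref{step} is at most $U(z_n)-\E[U(z_{n+1})\mid\F_n]$ in all cases. The sum of these expressions over $\tau_a<n<\tau_b$ has conditional expectation at most $2\sup|U|$. The levels with $\tau_\ell=\tau_a$ or $\tau_\ell=\tau_b$ have total length at most $4t_0$.
\end{proof}

\subsection{A monotone forecast}\label{s32}

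For an interval of levels $\Gamma=[b,b+K)$, put
$$
m_\Gamma=\frac1K\int_\Gamma e^{-r_\ell}\,d\ell\in[1/\sqrt2,\sqrt2\,].
$$
We would like to multiply $v_n$ by the forecast $\E[2-m_\Gamma/\kappa\mid\F_n]$. The next lemma shows that, up to a small error, the product increases with $\mu$.

\begin{Le}\label{L2}
For every $\Gamma$ there are numbers $T_J=T_J(\mu)$, non-decreasing in $\mu$, such that $v_J/2\le T_J\le2v_J$. Moreover, if $u_{J'}\le e^b$ for all $J'\supsetneq J$, then
\begin{equation}\label{forecast}
\Big|T_J-\frac1{|J|}\int_J\Big(2-\frac{m_\Gamma}\kappa\Big)\,d\mu\Big|\le\frac{2v_J}K .
\end{equation}
\end{Le}

\begin{proof}
For $x\in J$, let $u^J(x)=\sup\{u_{J'}\mid x\in J'\subset J\}$. Define
\begin{gather*}
\mathcal N_J(\mu)=\frac1{K|J|}\int_{e^b}^{e^{b+K}}\big|\{x\in J\mid u^J(x)>\lambda\}\big|\,d\lambda,\\
T_J(\mu)=\sup_{0\le\mu'\le\mu}\Big(2v_J(\mu')-\frac{\mathcal N_J(\mu')}\kappa\Big).
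\end{gather*}
Monotonicity and the bound $T_J\le2v_J$ are obvious. The weak type inequality for the dyadic maximal function gives $|\{u^J>\lambda\}|\le\sqrt2\,\mu(J)/\lambda$. Hence $\mathcal N_J\le\sqrt2\,v_J$ and $T_J\ge(2-2\log2)v_J\ge v_J/2$.

Let $0\le\mu'\le\mu$ and $\nu=\mu-\mu'$. The partial derivatives of the function $\sqrt{(x+y)\max(x,y)/2}$ lie in $[0,3/4]$ for $x,y>0$. Therefore $0\le u_{J'}(\mu)-u_{J'}(\mu')\le\frac32v_{J'}(\nu)$ for every $J'$. Truncate both $u^J(\mu)$ and $u^J(\mu')$ to the range $[e^b,e^{b+K}]$, and let $\Delta$ be the difference of the truncations. Then $0\le\Delta\le e^{b+K}$, and $\Delta=0$ where $u^J(\mu)\le e^b$. By the weak type inequality,
$$
\frac{|\{\Delta>\lambda\}|}{|J|}\le\min\Big(\sqrt2\,v_Je^{-b},\ \frac{3v_J(\nu)}{2\lambda}\Big).
$$
Use the first bound for $\lambda<e^b$ and the second for $e^b\le\lambda\le e^{b+K}$. This gives
$$
\mathcal N_J(\mu)-\mathcal N_J(\mu')=\frac{\av{\Delta}{J}}K\le\frac32\,v_J(\nu)+\frac{\sqrt2\,v_J}K .
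$$
Since $\kappa>1$ and $3/2<2$, we conclude that
$$
0\le T_J-\big(2v_J-\mathcal N_J(\mu)/\kappa\big)\le2v_J/K .
$$

Finally, suppose $u_{J'}\le e^b$ for all $J'\supsetneq J$. For $\ell\in\Gamma$, the set $\{u^J>e^\ell\}$ is the union of the stopping intervals of $\tau_\ell$ inside $J$. Its length is $\int_Jv_{\tau_\ell}^{-1}\,d\mu$. Thus $\mathcal N_J(\mu)=|J|^{-1}\int_Jm_\Gamma\,d\mu$, and~\eqref{forecast} follows.
\end{proof}

\subsection{The balanced rule}\label{s33}

Fix $K\ge2$, and split the levels into blocks $\Gamma_i=[iK,(i+1)K)$. Write $m_i=m_{\Gamma_i}$. For $\ell\in\Gamma_i$, take the numbers $T_J$ corresponding to the \emph{later} block $\Gamma_{i+2}$, and put
$$
\tilde u_J=\sqrt{T_J\max(T_{J_-},T_{J_+})},\qquad
\sigma_\ell=\sigma^K_\ell=\min\{n\mid\tilde u_n>e^\ell\}.
$$
This rule is monotone: at every point of $[0,\infty)$, the time $\sigma_\ell$ does not increase when $\mu$ increases. Since $u_J/2\le\tilde u_J\le2u_J$, we have
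\begin{equation}\label{crude}
\tau_{\ell-1}\le\sigma_\ell\le\tau_{\ell+1},\qquad \tfrac13\le e^{-\ell}v_{\sigma_\ell}\le3 .
\end{equation}
The rule is effective when nearby blocks behave alike. We measure this by
$$
X_i=|m_i-m_{i-2}|+|m_{i+2}-m_{i-2}| .
$$

\begin{Le}\label{L3}
Let $\rho=\tau_{iK-1}$. For both choices of the sign,
$$
\E\Big[\frac1K\int_{\Gamma_i}(e^{-\ell}v_{\sigma_\ell})^{\pm1}\,d\ell\Bigm|\F_\rho\Big]\le\kappa+C\Big(\E[X_i\mid\F_\rho]^{1/2}+\frac1K\Big).
$$
\end{Le}

\begin{proof}
Fix a stopping interval of $\rho$, and let all expectations be conditioned on it. The quantity $m_{i-2}$ is constant there, and so is
$$
\theta=2-m_{i-2}/\kappa\in[0.61,\,1.31].
$$
In particular, $|\log\theta|<1/2$. Put $\eta=(\E X_i)^{1/2}+1/K$. In view of~\eqref{crude}, we may assume that $\eta$ is less than a small absolute constant. Call an atom \emph{good} if $\E[X_i\mid\F_n]\le\eta$ at this atom for all $n\ge\rho$. By Doob's inequality, the other atoms have total probability at most $\eta$.

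Take a good atom and a time $n$ with $\rho\le n\le\tau_{(i+1)K+1}$. Let $J$ be the interval of length $2^{-n}$ containing the atom. On $J$ and on all its ancestors, $u\le2e^{(i+1)K+1}\le e^{(i+2)K}$. So~\eqref{forecast} applies to $J$ and to both of its halves. If $J'$ is any of these three intervals, then
$$
|T_{J'}-\theta v_{J'}|\le\frac1{|J'|}\int_{J'}X_i\,d\mu+\frac{2v_{J'}}K\le6\eta\,v_J .
$$
Consequently, $e^{-\eta'}\theta u_n\le\tilde u_n\le e^{\eta'}\theta u_n$ with $\eta'=C\eta\le1/2$.

For $\ell\in\Gamma_i$, put $\ell_\pm=\ell-\log\theta\pm\eta'$. These levels lie between $iK-1$ and $(i+1)K+1$, and $\sigma_\ell\ge\rho$ by~\eqref{crude}. Hence $\tau_{\ell_-}\le\sigma_\ell\le\tau_{\ell_+}$ at every good atom. Apply optional stopping to $v_n$ at the times $\min(\sigma_\ell,\tau_{\ell_+})\le\tau_{\ell_+}$, and to $1/v_n$ at the times $\tau_{\ell_-}\le\max(\sigma_\ell,\tau_{\ell_-})$. Using~\eqref{crude} on the remaining atoms, we obtain
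\begin{align*}
\E\,e^{-\ell}v_{\sigma_\ell}&\le\theta^{-1}e^{\eta'}\,\E\exp(r_{\ell_+})+3\eta,\\
\E\,e^{\ell}v_{\sigma_\ell}^{-1}&\le\theta\,e^{\eta'}\,\E\exp(-r_{\ell_-})+3\eta .
\end{align*}

Now average over $\ell\in\Gamma_i$. Replacing $\ell_\pm$ by $\ell$ changes the averages by at most $C/K$. We have $\E m_i=\kappa(2-\theta)+O(\eta)$. So by Lemma~\ref{L1},
$$
\E\,\frac1K\int_{\Gamma_i}e^{r_\ell}\,d\ell\le2\kappa-\E m_i+\frac CK\le\kappa\theta+C\eta .
$$
The two averages are therefore at most $\kappa+C\eta$ and $\kappa\theta(2-\theta)+C\eta$. It remains to note that $\theta(2-\theta)\le1$.
\end{proof}

No single $K$ makes $X_i$ small for all measures, but for each measure most values of $K$ do. The outcome of this section is the following statement, in which $\avg_K$ is the arithmetic mean over $K\in\mathcal K$.

\begin{Prop}\label{P2}
For every $\delta\in(0,1)$ there are a finite set $\mathcal K$ and numbers $H,\Lambda$ such that the following holds for all $\mu$. If $a\in H\mathbb Z$, then
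\begin{equation}\label{price}
\avg_K\int_a^{a+H}\E\big[(e^{-\ell}v_{\sigma_\ell})^{\pm1}\bigm|\F_{\tau_{a-1}}\big]\,d\ell\le(\kappa+\delta)H .
\end{equation}
If $a\in\Lambda\mathbb Z$, $\xi$ is any function on the atoms, and $\xi_n=\E[\xi\mid\F_n]$, then
\begin{equation}\label{energy}
\avg_K\int_a^{a+\Lambda}e^{-\ell}\,\E\big[\xi_{\sigma_\ell}^2v_{\sigma_\ell}\big]\,d\ell\le(\kappa+C\delta)\Lambda\,\E\xi^2 .
\end{equation}
\end{Prop}

\begin{proof}
Let $q$ be a large integer, $\mathcal K=\{q,q^2,\dots,q^q\}$, and $H=q^{q+1}$. Fix an atom and consider the function $m(\ell)=e^{-r_\ell}$ on $[a,a+H)$, with normalized Lebesgue measure. Let $\Pi_j$ be the averaging over blocks of length $q^j$. By orthogonality, $\sum_{j=1}^q\|\Pi_jm-\Pi_{j+1}m\|_2^2\le2$. So the mean over $j$ of $\|\Pi_jm-\Pi_{j+1}m\|_1$ is at most $\sqrt{2/q}$.

Let $K=q^j$. For all blocks $\Gamma_i\subset[a,a+H)$ except a fraction $4/q$ of them, $\Gamma_{i-2}$, $\Gamma_i$, and $\Gamma_{i+2}$ lie in one block of length $q^{j+1}$. For such $i$, compare $m_{i-2}$, $m_i$, $m_{i+2}$ with the mean of $m$ over that larger block. For the other $i$, use $X_i\le2$. We see that the mean of $X_i$ over $i$ is at most $4\|\Pi_jm-\Pi_{j+1}m\|_1+8/q$. Thus its mean over $i$ and $K$ is at most $Cq^{-1/2}$, at every atom. Lemma~\ref{L3} and Jensen's inequality now give~\eqref{price} with $Cq^{-1/4}$ in place of $\delta$. We fix $q$ so large that~\eqref{price} holds.

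Let $\Lambda$ be a multiple of $H$ with $\Lambda\ge H/\delta^2$. Split $[a,a+\Lambda)$ into intervals $[c,c+H)$. For each of them put $\rho=\tau_{c-1}$ and $\rho'=\tau_{c+2H-1}$, so that $\rho\le\sigma_\ell\le\rho'$ for $\ell\in[c,c+H)$. Write
$$
\xi_{\sigma_\ell}^2\le(1+\delta)\xi_\rho^2+\frac2\delta\,(\xi_{\sigma_\ell}-\xi_\rho)^2 .
$$
By~\eqref{price} and~\eqref{crude}, this interval contributes at most
$$
(1+\delta)(\kappa+\delta)H\,\E\xi^2+\frac{6H}\delta\,\E(\xi_{\rho'}-\xi_\rho)^2 .
$$
By orthogonality of martingale increments, the sum of $\E(\xi_{\rho'}-\xi_\rho)^2$ over $c$ is at most $2\E\xi^2$. This proves~\eqref{energy}.
\end{proof}

\section{Construction of the weights}\label{s4}

We now prove Proposition~\ref{P1}. It suffices to obtain it with $C\delta$ in place of $\delta$, for $\delta<1/8$. Take $\mathcal K$, $H$, and $\Lambda$ from Proposition~\ref{P2}.

\subsection{Definition}

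Given $v$, move the mass of $v\,dx$ on each dyadic interval of length $2^{-D}$ to its left endpoint, and call the resulting measure $\mu$. Let $\chi_J(\ell)$ be the fraction of those $K\in\mathcal K$ for which $J$ is contained in a stopping interval of $\sigma_\ell^K$. It vanishes for large $\ell$. Put
$$
W_J(v)=1+\int_0^\infty\chi_J(\ell)\,e^\ell\,d\ell .
$$
Property~(i) follows from the monotonicity of $\sigma_\ell^K$.

Write $p(\ell)=\Phi_k(e^\ell)$ and $P(\ell)=\Phi_{k+1}(e^\ell)$, so that $P'=p$. As $B\to\infty$, the ratios $p'/p$ and $p/P$ tend to $0$. For fixed $c$, the ratios $p(\ell+c)/p(\ell)$ and $P(\ell+c)/P(\ell)$ tend to $1$. All this is uniform in $\ell\ge0$ and $k<d$. We take $B$ large in terms of $d$, $\delta$, $H$, and $\Lambda$.

The functions $\chi_J$ and $\one_{[0,\log W_J]}$ have the same integral against $e^\ell\,d\ell$, and $0\le\chi_J\le1$. So the integral of $\chi_JFe^\ell$ is at least that of $\one_{[0,\log W_J]}Fe^\ell$ whenever $F$ is non-decreasing. We use this with $F=p+p'$ and with $F=-pe^{-2\ell}$. Since $p(\omega)e^{-\omega}\le\int_\omega^\infty pe^{-\ell}\,d\ell$, we get
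\begin{align}
W_J\Phi_k(W_J)&\le p(0)+\int_0^\infty\chi_J\,(p+p')\,e^\ell\,d\ell,\label{bath1}\\
\frac{\Phi_k(W_J)}{W_J}&\le\int_0^\infty(1-\chi_J)\,p\,e^{-\ell}\,d\ell .\label{bath2}
\end{align}

\subsection{Estimate of the maximum}

By~\eqref{bath1},
$$
\int W^*\Phi_k(W^*)\le p(0)+\avg_K\int_0^\infty(p+p')\,e^\ell\,|\{\sigma_\ell\le D\}|\,d\ell .
$$
Let $a\in H\mathbb Z$, $a\ge0$, and $\rho=\tau_{a-1}$. For $\ell\ge a$ we have $|\{\sigma_\ell\le D\}|\le\int_{\{\rho\le D\}}v_{\sigma_\ell}^{-1}\,d\mu$. Hence~\eqref{price} gives
$$
\avg_K\int_a^{a+H}e^\ell\,|\{\sigma_\ell\le D\}|\,d\ell\le(\kappa+\delta)H\,\mu\{\rho\le D\}.
$$
The set $\{\rho\le D\}$ consists of dyadic intervals of length at least $2^{-D}$, and $v_\rho\ge e^a/4$ on it. Therefore
$$
\mu\{\rho\le D\}\le\int_{\{v>\delta e^a\}}v+\delta e^a|\{\rho\le D\}|\le\int_{\{v>\delta e^a\}}v+4\delta\,\mu\{\rho\le D\}.
$$
So $\mu\{\rho\le D\}\le(1+C\delta)\int_{\{v>\delta e^a\}}v$. We sum over $a$ and use
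$$
\sum_{0\le a<\log(v/\delta)}H\max_{[a,a+H]}(p+p')\le(1+\delta)P\Big(\log\frac v\delta+H\Big)\le(1+C\delta)\,\Phi_{k+1}(v).
$$
Since $p(0)\le\delta P(0)$, property~(ii) follows.

\subsection{Estimate of the energy}

Let $S_\ell(G)$ be the sum of $G_J^2$ over the intervals $J\subset[0,1)$ that are not contained in a stopping interval of $\sigma_\ell$. By~\eqref{bath2}, the left-hand side of~(iii) is at most $\avg_K\int_0^\infty p\,e^{-\ell}S_\ell(G)\,d\ell$.

Put $\xi=G/v$. The function $G$ and the measure $\xi\mu$ have the same Haar coefficients for $|J|>2^{-D}$. For the intervals counted in $S_\ell$, these are also the Haar coefficients of the function $\xi_{\sigma_\ell}v_{\sigma_\ell}\one_{\{\sigma_\ell<\infty\}}$. By Bessel's inequality,
$$
S_\ell(G)\le\int_{\{\sigma_\ell<\infty\}}\xi_{\sigma_\ell}^2v_{\sigma_\ell}^2\,dx=\int\xi_{\sigma_\ell}^2v_{\sigma_\ell}\,d\mu .
$$
So~\eqref{energy} yields, for $a\in\Lambda\mathbb Z$ and every step function $G$ of depth $D$,
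\begin{equation}\label{block}
\avg_K\int_a^{a+\Lambda}e^{-\ell}S_\ell(G)\,d\ell\le(\kappa+C\delta)\Lambda\int\frac{G^2}v .
\end{equation}

For $\ell\in[a,a+\Lambda)$, split $G$ according to the size of $v$:
\begin{equation}\label{split}
S_\ell(G)\le(1+\delta)\,S_\ell\big(G\one_{\{v>e^a\}}\big)+\frac2\delta\int_{\{v\le e^a\}}G^2 .
\end{equation}
By~\eqref{block}, the first terms contribute at most
$$
(\kappa+C\delta)\int\frac{G^2}v\sum_{0\le a<\log v}\Lambda\max_{[a,a+\Lambda]}p\le(\kappa+C\delta)\int G^2\,\frac{\Phi_{k+1}(v)}v .
$$
The second terms contribute at most
$$
\frac2\delta\int G^2\int_{\log v}^\infty pe^{-\ell}\,d\ell\le\frac4\delta\int G^2\,\frac{\Phi_k(v)}v\le\delta\int G^2\,\frac{\Phi_{k+1}(v)}v .
$$
This proves~(iii), and with it Proposition~\ref{P1}.\qed

\section{The Brownian case}\label{s5}

Continuous martingales have no overshoot, so here the running maximum serves as the weight. Let $v\ge1$ be a bounded random variable on one Wiener space. Put $v_t=\E[v\mid\F_t]$ and $W_t(v)=\max_{s\le t}v_s$. This rule is monotone in $v$.

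\begin{Prop}\label{P3}
Let $\delta>0$. If $B$ is large, then for $0\le k<d$ and every square integrable $G=\E G+\int\dot G_t\,d\beta_t$,
\begin{gather*}
\E\,W_\infty\Phi_k(W_\infty)\le(1+\delta)\,\E\,v\Phi_{k+1}(v),\\
\E\int_0^\infty\dot G_t^2\,\frac{\Phi_k(W_t)}{W_t}\,dt\le(1+\delta)\,\E\,G^2\,\frac{\Phi_{k+1}(v)}v .
\end{gather*}
\end{Prop}

\begin{proof}
We keep the notation $p$, $P$, and again allow $C\delta$ in place of $\delta$. Doob's inequality gives
$$
e^\ell\,\Pb(W_\infty>e^\ell)\le\E[v;\,W_\infty>e^\ell]\le\E[v;\,v>\delta e^\ell]+\delta e^\ell\,\Pb(W_\infty>e^\ell).
$$
Move the last term to the left and integrate against $(p+p')\,d\ell$ over $[0,\infty)$. This yields the first inequality.

Let $\tau_\ell=\inf\{t\mid v_t>e^\ell\}$ and $S_\ell(G)=\E\int_0^{\tau_\ell}\dot G_t^2\,dt$. The left-hand side of the second inequality is at most $\int_0^\infty pe^{-\ell}S_\ell(G)\,d\ell$. If $v_0>e^\ell$, then $S_\ell(G)=0$. Otherwise $v_{\tau_\ell}\le e^\ell$, and the conditional Cauchy--Schwarz inequality gives
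$$
S_\ell(G)\le\E\big(\E[G\mid\F_{\tau_\ell}]\big)^2\le e^\ell\,\E\,\frac{G^2}v .
$$
This replaces~\eqref{block}. We finish as in Section~\ref{s4}, using~\eqref{split} with $a=\ell$.
\end{proof}

\paragraph{Proof of Theorem~\ref{T2}, Brownian case.}
Apply It\^o's representation to $g$ in the first variable, then to the resulting integrand in the second variable, and so on. We obtain integrands $g_{t_1,\dots,t_j}$, and $\E\varphi g=\E\int a(t)g_t\,dt$. Put $w_\varnothing=w_0^*=1+|g|$ and
$$
w_{t_1,\dots,t_j}=W_{t_j}(w_{t_1,\dots,t_{j-1}}),\qquad w_j^*=W_\infty(w_{j-1}^*),
$$
where $W$ acts in the $j$-th variable and jointly measurable versions are chosen. By monotonicity, $w_{t_1,\dots,t_j}\le w_j^*$.

For $t\in\mathbb R_+^d$, the event $\{w_t>\lambda\}$ belongs to $\F_t$ and lies in $\Omega=\{w_d^*>\lambda\}$. Hence it lies in $\Omega_t$, and~\eqref{normb} gives $\E\int w_ta(t)^2\,dt\le\|\varphi\|^2\,\E w_d^*$. So~\eqref{dual} holds with integrals in place of sums. The induction of Section~\ref{s22}, with Proposition~\ref{P3} in place of Proposition~\ref{P1}, completes the proof.\qed

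\section{Optimizers}\label{s6}

It remains to prove the lower estimate in Theorem~\ref{T1}. We construct a set $A$ of measure at least $2^{-m}$ that is surrounded by about $m^d/d!$ different shapes of rectangles, with almost no interference between them. Each shape then adds a fixed amount to the function on $A$.

\subsection{A net}

Let $m$ be large, $b=\lceil d\log_2(m+1)\rceil+1$, and $m'=m-3b$. A \emph{cell} is a dyadic cube of side $2^{-m}$. We identify it with its binary digits, a vector in $(\mathbb F_2^m)^d$. For $k\in\{0,\dots,m\}^d$, put $|k|=k_1+\dots+k_d$. A dyadic rectangle with sides $2^{k_j-m}$ is said to have \emph{shape} $k$. Its cells form a coset of a subspace $V_k$ of dimension $|k|$.

For a uniformly random linear map $(\mathbb F_2^m)^d\to\mathbb F_2^m$, the kernel meets $V_k\setminus\{0\}$ with probability at most $2^{|k|-m}$. Since $(m+1)^d2^{-b}\le1/2$, there is a map whose kernel misses all these sets with $|k|\le m-b$. Let $A$ be the union of the cells in this kernel. Then $|A|\ge2^{-m}$. A rectangle of shape $k$ contains at most one cell of $A$ if $|k|\le m-b$. By subdivision, it contains at most $2^{|k|-m+b}$ such cells if $|k|>m-b$.

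Let $\mathcal R$ be the family of rectangles that contain a cell of $A$ and whose shape satisfies
$$
k_1,\dots,k_d\ge1,\qquad|k|\le m' .
$$
There are $\binom{m'}d$ such shapes. Each $R\in\mathcal R$ contains exactly one cell $c(R)$ of $A$. Bisect all sides of $R$, and let $O_R$ be the part that is opposite to $c(R)$ in every coordinate. Thus $|O_R|=2^{-d}|R|$.

\begin{Le}\label{L4}
There are pairwise disjoint sets $O'_R\subset O_R$, $R\in\mathcal R$, each a union of cells, with $|O'_R|\ge(1-2^{d-b})|O_R|$.
\end{Le}

\begin{proof}
For a fixed cell $c(R)$, the sets $O_R$ are disjoint. Indeed, a point of $O_R$ determines $k_j$ through the first digit in which its $j$-th coordinate differs from that of $c(R)$. Let $O_R'$ be $O_R$ with all rectangles $R'\in\mathcal R$ satisfying $c(R')\ne c(R)$ removed. These sets are disjoint.

Let $R$ have shape $k$, and fix a shape $k'$. If $R'$ has shape $k'$ and meets $R$, then $c(R')$ lies in the rectangle of shape $\max(k,k')$ containing $R$. The number of such cells other than $c(R)$ is at most $2^{|\max(k,k')|-m+b}$. Each intersection $R\cap R'$ has shape $\min(k,k')$. So these rectangles cover a fraction of $R$ not exceeding
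$$
2^{|\max(k,k')|-m+b}\cdot2^{|\min(k,k')|-|k|}=2^{|k'|-m+b}\le2^{-2b}.
$$
Summing over $k'$, we find that at most $2^{-b}|R|$ has been removed.
\end{proof}

\subsection{The dyadic optimizer}

Put
$$
\varphi=\sum_{R\in\mathcal R}\pm|O_R|^{1/2}h_R,
$$
with each sign chosen so that the term is positive on $c(R)$. By Lemma~\ref{L4},
$$
(1-2^{d-b})\sum_{R\subset\Omega}\varphi_R^2\le\sum_{R\subset\Omega}|O_R'|\le|\Omega| .
$$
Hence $\|\varphi\|\le1+o(1)$ as $m\to\infty$. On $A$ we have
\begin{equation}\label{vald}
\varphi=2^{-d/2}\binom{m'}d=\frac{1+o(1)}{d!}\Big(\frac{m\log2}{\sqrt2\log2}\Big)^d .
\end{equation}

\subsection{The Brownian optimizer}

Let the $i$-th digit of the $j$-th coordinate be given by the sign of $\beta^j_i-\beta^j_{i-1}$. Cells and rectangles then become events. We need a substitute for the Haar function.

Consider one Brownian motion on $[i-1,i]$, and fix a target value for the $i$-th digit. Let $\pi_t$ be the conditional probability of hitting the target, and let $M_t=\max_{i-1\le s\le t}\pi_s$. Put $N_t=\int_{i-1}^td\pi/M$.

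\begin{Le}\label{L5}
We have $\E[N_i\mid\mathrm{hit}]=\log2$. For every event $\Omega$,
$$
\E\int_{i-1}^i\one_{\Omega_t}\,d\langle N\rangle_t\le\Pb(\Omega_i\cap\mathrm{miss}).
$$
\end{Le}

\begin{proof}
By It\^o's formula, $\pi^2/M+M-\int d\langle\pi\rangle/M$ is a martingale. The expectation of $\pi^2/M$ equals $1/2$ at both ends of the interval. Also $\Pb(M_i>\lambda)=1/(2\lambda)$ for $1/2<\lambda<1$. Therefore
$$
\E[N_i\pi_i]=\E\int\frac{d\langle\pi\rangle}M=\E M_i-\frac12=\frac{\log2}2 ,
$$
which is the first claim.

Next, let $Y=(1-\pi/M)^2$. Then $Y-\langle N\rangle$ is a martingale, because $M$ grows only when $\pi=M$. Moreover, $Y_i=\one_{\mathrm{miss}}$. Let $\tau$ be the first time in $[i-1,i]$ at which $\Pb(\Omega\mid\F_t)=1$. It exists exactly on $\Omega_i$. The left-hand side of the second claim equals $\E[(Y_i-Y_\tau)\one_{\Omega_i}]$, and $Y_\tau\ge0$.
\end{proof}

Let $R\in\mathcal R$ have shape $k$, and put $i_j=m-k_j+1$. Let $N_{R,j}$ be the terminal value of $N$ for the digit $i_j$ of the $j$-th coordinate, the target being the corresponding digit of $c(R)$. Put
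$$
\varphi=\sum_{R\in\mathcal R}\one_R\prod_{j=1}^dN_{R,j}.
$$
The stochastic integrands of different terms have disjoint supports. Indeed, different shapes use disjoint boxes of times, and different rectangles of one shape are disjoint events.

Write $\mathbf i=(i_1,\dots,i_d)$. We apply Lemma~\ref{L5} to $\Omega\cap R$ successively in the $d$ variables, each time freezing the others. It shows that the term $R$ contributes at most $\Pb(\Omega_{\mathbf i}\cap O_R)$ to the integral in~\eqref{normb}. Inside $O_R$, membership in $O_R'$ is decided by later digits, which are independent of $\F_{\mathbf i}$. Hence
$$
(1-2^{d-b})\,\Pb(\Omega_{\mathbf i}\cap O_R)\le\Pb(\Omega_{\mathbf i}\cap O'_R)\le\Pb(\Omega\cap O'_R).
$$
Summing over $R$, we get $\|\varphi\|\le1+o(1)$. By Lemma~\ref{L5} and independence,
\begin{equation}\label{valb}
\av{\varphi}{A}=(\log2)^d\binom{m'}d=\frac{1+o(1)}{d!}(m\log2)^d .
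\end{equation}

\paragraph{End of the proof of Theorem~\ref{T1}.}
Given $s$, take $m=\lfloor\log_2(1/s)\rfloor$. Then $|A|\ge s$, so $A$ has a subset of measure $s$ on which the mean of $|\varphi|$ is at least $\av{\varphi}{A}$. The lower estimate follows from~\eqref{vald} and~\eqref{valb}.\qed

\subsection{Examples}

\paragraph{Example 1. Tensor products.}
Let $A$ be a single dyadic cube of side $2^{-n}$, so that $|A|=2^{-m}$ with $m=dn$. Use all rectangles whose sides strictly contain those of $A$. The sets $O_R$ are disjoint, and the construction gives a product of $d$ staircases. It has only $(m/d)^d$ shapes, while a net of the same measure has about $m^d/d!$.

\paragraph{Example 2. The van der Corput set.}
For $d=2$ no random choice is needed. Let $A$ consist of the cells in which the digits of $x_2$ are those of $x_1$ in reverse order. Then $|A|=2^{-m}$, and every rectangle with $k_1+k_2\le m$ contains at most one cell of $A$. The dyadic optimizer equals $(1+o(1))m^2/4$ on this set, twice the value given by Example~1.

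\section{Conclusion}

We have found the John--Nirenberg constant of product $\BMO$ and the leading term of the function $\Bell_d$. This is less than the full Bellman function that~\cite{IOSVZ} provides with one parameter. In particular, we do not know the second term of $\Bell_d(s)$. For the same reason, we do not know whether the integrals of $\exp(\gamma_d|\varphi|^{1/d})$ are bounded when $d\ge2$. For $d=1$ they are not~\cite{SV}. Our examples give up a logarithmic number of generations to keep the rectangles apart, so they do not decide this question.

The value of $\gamma_d$ depends on the choice of the norm, as it already does for $d=1$. The passage from one parameter to $d$ parameters, however, produces the same factor $(d!)^{1/d}$ for both norms considered here. The upper estimate uses the one-parameter structure only through Proposition~\ref{P1} or Proposition~\ref{P3}. So it extends to any other filtration for which monotone weights with the optimal constant can be constructed.

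\end{document}
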